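# On Termination, Counters, and Criticality in Probabilistic Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study probabilistic pushdown automata (pPDA) equipped with finitely many unbounded counters. A run terminates when the stack is emptied or a counter becomes negative. We show that the termination probability can be approximated to any precision, and that almost-sure termination reduces to coverability in pushdown vector addition systems and is therefore decidable. No assumption on expected runtimes is needed. Earlier results allowed no stack, or a single zero-testable counter under a side condition. The key step is an algorithm that computes the exact polynomial rate at which a recursive call makes deep temporary withdrawals from a counter. It also determines the long-run average reward of arbitrary pPDA, including those for which the average does not converge.

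## I. Introduction

Probabilistic pushdown automata (pPDA) [2], or equivalently recursive Markov chains [3], describe recursive probabilistic programs over finite data. Many programs also handle unbounded quantities such as fuel, credit, or the length of a queue. We therefore add $d$ counters. Each transition changes them by a fixed integer vector, and the run ends once the stack is empty or a counter drops below zero. This is a probabilistic version of pushdown vector addition systems with states (PVASS).

Almost-sure termination (AST) is decidable for pPDA without counters [2], [3]. Brázdil, Kiefer, Kučera, Novotný, and Katoen [4] proved decidability for counters without a stack. They also allowed one extra counter that can be tested for zero, which amounts to a unary stack, but only under a technical side condition. Two such counters simulate a Minsky machine.

The main obstacle is *criticality*. A procedure may return with probability one and yet need infinite expected time to do so. Winkler and Katoen [1] call a pPDA *cPAST* if this never happens, that is, if all expected runtimes conditioned on returning are finite. They show that cPAST is exactly the non-singularity on which their certificates rest. Without cPAST, the average change of a counter need not exist. Even when it exists and is positive, the counter may be exhausted almost surely.

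### Our Contributions

> **Contribution 1.** For every pPDA with counters, the termination probability can be approximated to any given precision (Theorem 3). Failure of AST and PVASS coverability reduce to each other, so AST is decidable (Theorem 4).

In particular, the side condition of [4] can be dropped, and the zero-testable counter can be replaced by a full stack. Both results follow from an analysis of a single counter along infinite runs.

> **Contribution 2.** We compute the exact tail exponent of the largest temporary decrease of a counter during a call (Theorem 1). From it we decide whether the counter diverges to $+\infty$, has limit inferior $-\infty$, or stays above an explicit level (Theorem 2). We also compute the almost-sure limit inferior and limit superior of the average reward in every pPDA (Corollary 1).

| Question | Answer | Where |
|---|---|---|
| Long-run behaviour of a counter | decidable trichotomy | Theorem 2 |
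| $\liminf$ and $\limsup$ of the average reward | computable algebraic numbers | Corollary 1 |
| Termination probability | approximable | Theorem 3 |
| AST | decidable via coverability | Theorem 4 |

### Proof techniques

We cut an infinite run into independent rounds generated by a stochastic grammar, and process the grammar's strongly connected components bottom-up. A critical component runs for more than $n$ steps with probability of order $n^{-1/2}$. During that time, the weight it accumulates competes with rare deep decreases inside the procedures it calls. Exact ties between the two occur in simple programs, so our lower bounds must not lose logarithmic factors. The algebraicity of characteristic functions rules such factors out.

### Related work

The decomposition of runs at stack minima is due to Esparza, Kučera, and Mayr [2]. The passage to stateless grammars, and runtime tail bounds with exponents $2^{-k}$, appear in [5]; see [10] for the combinatorial counterpart. These concern the total of a positive weight, whereas we need prefix minima of signed weights. Long-run averages for pPDA are treated in [6], [7] under the assumption of finite conditional expected runtimes. The overall plan of classifying bottom components and then solving a coverability problem follows [4].

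Some special cases of our exponents are classical. Displacements of critical branching random walks were studied by Kesten [11] and by Lalley and Shao [12]. The competition between a random walk and heavy-tailed perturbations goes back to Erickson [13]. We prove all the estimates of this kind that we need.

### Paper outline

Section II gives an example and Section III the preliminaries. Section IV collects probabilistic estimates, which Section V uses to compute tail exponents. Sections VI and VII treat long-run behaviour and termination. Section VIII concludes.

## II. Illustrative Example

Consider a program that stops when `c` becomes negative:

```
main:  loop forever { c += 1; f() }
f():   with probability 1/2 { x := ξ; c += x; f(); f(); c -= x }
```

Each call of `f` returns almost surely and restores `c`. Hence each iteration of `main` increases `c` by exactly 1. Let $D$ be the largest temporary decrease of `c` during one call.

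*Borrowing.* If $\xi=-1$, then $D$ is the recursion depth, and $\mathbb P(D>x)$ has order $1/x$. Iteration $n$ fails with probability of order $1/n$. These probabilities have infinite sum, so the program is AST for every initial value of `c`.

*Fair bets.* If $\xi=\pm1$ with equal probability, then $\mathbb P(D>x)$ has order $1/x^2$. The sum converges, and the program is not AST.

*One more level.* Keep the fair bets, but let `main` call

```
g():   with probability 1/2 { f(); g(); g() }
```

in place of `f`. Although `g` never touches `c` itself, it halves the exponent from 2 to 1. The program is AST again.

The net effect of an iteration is the same in all three programs. A decision procedure must therefore track the tail of $D$.

## III. Preliminaries

### A. pPDA with Counters

A *pPDA with $d$ counters* has finite sets $Q$ of states and $\Gamma$ of stack symbols. Its transitions have the form $pZ\xrightarrow{a,\boldsymbol w}q\gamma$, with $a\in\mathbb Q_{>0}$, $\boldsymbol w\in\mathbb Z^d$, and $\gamma\in\Gamma^{\le2}$. For each *head* $pZ$, the probabilities $a$ sum to 1. The transition replaces the top symbol $Z$ by $\gamma$, enters $q$, and adds $\boldsymbol w$ to the counters.

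We fix an initial head and initial counter values in $\mathbb N^d$. A run *terminates* if its stack becomes empty or some counter becomes negative. Otherwise it *survives*. The counters do not influence the choice of transitions, so we may let runs continue through negative values when convenient.

Dropping the probabilities and forbidding negative counters gives a PVASS. *Coverability* asks whether a configuration with a given head, and with counters above a given vector, is reachable. It is decidable for $d=1$ [8]. For arbitrary $d$ it reduces to reachability, which Guttenberg, Keskin, and Meyer proved decidable [9].

Ignoring the counters, let $[pZ|q]$ be the probability of reaching $q$ with empty stack from $pZ$, and let $[pZ{\uparrow}]=1-\sum_q[pZ|q]$. These are computable real algebraic numbers [2], [3].

### B. Grammars and Rounds

Until Section VII we consider one counter at a time. A *grammar* has finitely many nonterminals. Each carries a probability distribution, with real algebraic values, on rules $X\to w$, $X\to wY$, and $X\to wYZ$, where the terminal $w$ is an integer. We require that every nonterminal derives a finite tree almost surely. A *symbol* is a terminal or a nonterminal. If $w_1\dots w_m$ is the random word derived from a symbol $X$, its *weight* and its *dip* are

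$$W_X=w_1+\dots+w_m,\qquad D_X=\max_{0\le j\le m}\,-(w_1+\dots+w_j).$$

Note that $D_X\ge\max(0,-W_X)$.

We recall the standard decomposition of runs [2], [5]. Introduce a symbol $\langle pZq\rangle$ whenever $[pZ|q]>0$, and a symbol $\langle pZ{\uparrow}\rangle$ whenever $[pZ{\uparrow}]>0$. Transitions from $pZ$ give the following rules.

| Transition | Rules for $\langle pZq\rangle$ | Rules for $\langle pZ{\uparrow}\rangle$ |
|---|---|---|
| to $q\varepsilon$ | $w$ | none |
| to $rY$ | $w\langle rYq\rangle$ | $w\langle rY{\uparrow}\rangle$ |
| to $rYX$ | $w\langle rYt\rangle\langle tXq\rangle$ | $w\langle rY{\uparrow}\rangle$ and $w\langle rYt\rangle\langle tX{\uparrow}\rangle$ |

Here $t$ ranges over $Q$. The probability of a rule is $a$ times the product of the values $[\,\cdot\,]$ of its right-hand nonterminals, divided by the value of its left-hand side. These rules generate the sequence of counter updates from $pZ$, conditioned on returning in $q$ or on never returning.

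The $\uparrow$-symbols form a finite Markov chain. They occur exactly at the *minimal positions* of an infinite run, those below whose stack height the run never falls again. In each bottom strongly connected component (BSCC) of this chain we fix a *base* symbol. The segments between consecutive visits to the base are independent and identically distributed, and we call them *rounds*. Deleting the base from all right-hand sides yields a grammar in which the base generates one round.

### C. Classes and Explorations

A *class* $\mathcal C$ is a strongly connected component, possibly trivial, of the dependency graph of the nonterminals. Its *lower symbols* are the symbols outside $\mathcal C$ that occur in its rules.

For $X,Y\in\mathcal C$, let $M_{XY}$ be the expected number of occurrences of $Y$ in a rule of $X$. Since trees are almost surely finite, $M$ has spectral radius at most 1 [14]. The class is *critical* if equality holds, and *subcritical* otherwise. For a critical class we fix positive vectors with $uM=u$ and $Mv=v$. Some rule of a critical class contains two symbols of $\mathcal C$, for otherwise $M$ would be stochastic and derivations would never end.

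The *exploration* of $X\in\mathcal C$ starts with a stack containing $X$. Each step removes the top symbol:

- A symbol of $\mathcal C$ is *expanded*: the right-hand side of a random rule is pushed, with its first symbol on top.
- A lower symbol $Y$ is *emitted*: we draw an independent copy of $(W_Y,D_Y)$.

Let $\tau$ be the total number of steps. Let $S_j$ be the sum of the weights emitted in the first $j$ steps, and $e_j\ge(j-1)/3$ the number of expansions among them. Let $N_j$ be the dip emitted at step $j$, or $0$ if that step is an expansion. Then

$$W_X=S_\tau,\qquad D_X=\max_{j\le\tau}(N_j-S_{j-1})\le\sum_{j\le\tau}N_j. \tag{1}$$

The *skeleton* is the sequence of stacks. Given the skeleton, the emissions are independent. An infinite sequence of rounds can be viewed as an exploration with $\tau=\infty$ that emits the base in every step.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $x\ge1$. A probability is *negligible in $n$* if it is $O(n^{-K})$ for every $K$. A bound is *effective* if its constants can be computed from the grammar and the rational parameters involved.

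If $Y$ is reachable from $X$, then fixing one finite context around $Y$ gives the effective bound

$$\mathbb P(D_X>x)\ge c\,\mathbb P(D_Y>x+C). \tag{2}$$

The same holds with $W$ or $-W$ in place of $D$.

## IV. Estimates for Explorations

**Lemma 1 (Shape of critical trees).** *Let $X$ belong to a critical class $\mathcal C$. The following hold effectively.*

*(a) $c/\sqrt n\le\mathbb P(\tau>n)\le C/\sqrt n$. In particular, $\mathbb E[\tau\wedge n]\le C\sqrt n$.*

*(b) The height $H$ of the tree of $\mathcal C$-nodes satisfies $\mathbb P(H\ge k)\le C/k$.*

*(c) For each lower symbol $Y$, the probability that $\tau>n$ and $Y$ is emitted fewer than $cn$ times in the first $n$ steps is negligible in $n$.*

*(d) For each $\eta>0$, the probability that the stack exceeds length $n^{1/2+\eta}$ in the first $n$ steps is negligible in $n$.*

*Proof.* Let $f$ be the vector of offspring generating functions within $\mathcal C$. Then

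$$u\cdot(\boldsymbol 1-f(\boldsymbol 1-s))=u\cdot s-B(s),$$

where $B$ is a nonzero quadratic form with non-negative coefficients.

(a) For $t\in[1/2,1)$, let $s_X=1-\mathbb E[t^{e_\tau}]$. From $\boldsymbol 1-s=tf(\boldsymbol 1-s)$ we get $B(s)=(1-t)\,u\cdot f(\boldsymbol 1-s)$. The entries of $s$ are within constant factors of each other, because each type contains each other type with positive probability. So they all have order $\sqrt{1-t}$.

Taking $t=1-1/n$ gives the upper bound for $e_\tau$. For the lower bound take $t=1-\epsilon/n$. Then

$$c\sqrt{\epsilon/n}\le s_X\le(\epsilon/n)\,\mathbb E[e_\tau\wedge n]+\mathbb P(e_\tau>n),$$

and the first summand is at most $C\epsilon/\sqrt n$. Choose $\epsilon$ small. Finally, $e_\tau\le\tau\le3e_\tau+1$.

(b) The vectors $s^{(k)}$ of probabilities $\mathbb P(H\ge k)$ again have comparable entries. Hence

$$u\cdot s^{(k+1)}=u\cdot s^{(k)}-B(s^{(k)})\le u\cdot s^{(k)}-c\,(u\cdot s^{(k)})^2,$$

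so $1/(u\cdot s^{(k)})$ grows at least linearly.

(c) Whenever a symbol of $\mathcal C$ is on top, $Y$ is emitted within the next $C$ steps with conditional probability at least $c$. As $e_n\ge(n-1)/3$, there are linearly many disjoint such trials. Apply Azuma's inequality.

(d) The sum of $v$ over the $\mathcal C$-symbols on the stack is a martingale with bounded increments. Up to negligible probability, there are therefore at most $n^{1/2+\eta/3}$ such symbols.

The stack consists of pending siblings along the current ancestral line. A block of $\ell$ consecutive lower symbols thus requires a path of length at least $\ell/3-3$ that always moves to the last $\mathcal C$-child. From any node, this path is an absorbing finite Markov chain, so its length has an exponential tail. A union bound over the expanded nodes excludes blocks longer than $n^{\eta/3}$. ∎

**Lemma 2 (No logarithmic factors).** *For every symbol, the function $\varphi(\theta)=\mathbb E[e^{i\theta W}]$ has a Puiseux expansion as $\theta\downarrow0$. If $\mathbb P(|W|>x)\le Cx^{-\alpha}$ with $0<\alpha\le1$, then*

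$$\mathbb E[W^2;|W|\le x]\le Cx^{2-\alpha},\qquad\big|\mathbb E[W;|W|\le x]\big|\le Cx^{1-\alpha}.$$

*Proof.* The series $G(z,t)=\mathbb E[z^Wt^{\#\text{rules}}]$ solves a proper polynomial system and is therefore algebraic. So $P(z,t,G)=0$ for some polynomial $P$ not divisible by $t-1$. Setting $t=1$ and $z=e^{i\theta}$ shows that the continuous function $\varphi$ is an algebraic function of $e^{i\theta}$. This gives the expansion.

The moment bounds follow by integrating the tail, except for the second one when $\alpha=1$. In that case the tail bound gives $|1-\varphi(\theta)|=O(\theta\log(1/\theta))$, which the expansion improves to $O(\theta)$. Now use

$$\operatorname{Im}\varphi(1/x)=\mathbb E[W;|W|\le x]/x+O(1/x).\qquad∎$$

**Lemma 3 (Maximal inequality).** *Suppose every emitted symbol satisfies $\mathbb P(|W|>x)\le Cx^{-\alpha}$, where $\alpha\le1$. Then for $n\le cx^\alpha$,*

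$$\mathbb P\Big(\max_{j\le\tau\wedge n}|S_j|>x\Big)\le C\,\mathbb E[\tau\wedge n]\,x^{-\alpha}.$$

*Proof.* The right-hand side bounds the probability that some increment exceeds $x$ in absolute value. Replace such increments by $0$. By Lemma 2, the conditional means then sum to at most $Cnx^{1-\alpha}\le x/2$ in absolute value. The centred sum is a martingale of variance at most $C\,\mathbb E[\tau\wedge n]\,x^{2-\alpha}$. Apply Kolmogorov's inequality. ∎

**Lemma 4 (Meeting a deep dip).** *Let $\mathbb P(D_Y>2x)\ge p$. Let $E$ be the event that $\tau>n$, that $|S_j|\le x$ for all $j\le n$, and that $Y$ is emitted at least $m$ times in the first $n$ steps. Then*

$$\mathbb P\Big(\max_{j\le\tau}(N_j-S_{j-1})>x\Big)\ge p\,m\,\big(\mathbb P(E)-p\,\mathbb E[\tau\wedge n]\big).$$

*Proof.* Using extra randomness, declare each emission of $Y$ a *success* with probability exactly $p$, in such a way that a success has dip greater than $2x$. Stop at the first success, at the first $j$ with $|S_j|>x$, or at $\tau\wedge n$, whichever comes first.

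A success up to the stopping time implies the event on the left. Its probability is $p$ times the expected number of emissions of $Y$ up to that time. This number is at least $m$ if $E$ holds and no success occurs in the first $\tau\wedge n$ steps. The probability of such a success is at most $p\,\mathbb E[\tau\wedge n]$. ∎

## V. Computing Tail Exponents

A *profile* consists of a kind, *light* or *heavy*, a weight index $\alpha\in\{1,\frac12,\frac14,\dots\}$, and a dip index $\beta\in(0,\infty]$.

> **Theorem 1 (Profiles).** *One can compute a profile for every symbol such that the following hold.*
>
> *(P1) $\mathbb P(|W|>x)\le Cx^{-\alpha}$. For light symbols, $\alpha=1$ and $\mathbb E[e^{c|W|}]\le C$.*
>
> *(P2) $\mathbb P(D>x)\le C_bx^{-b}$ for every $b<\beta$. If $\beta<\infty$, then $\mathbb P(D>x)\ge cx^{-\beta}$.*
>
> *(P3) If the symbol is heavy and $\alpha<\beta$, then $\alpha\le\frac12$ and $\mathbb P(W>x)\ge cx^{-\alpha}$.*
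>
> *The exponential moment in (P1), the upper bound in (P2), and the bound in (P3) are effective.*

### A. The Algorithm

Terminals are light with $\beta=\infty$. We process the classes bottom-up and give all symbols of a class the same profile. For the current class $\mathcal C$, let $\alpha$ and $\beta$ denote the *minima* of the two indices over its lower symbols. We write $\alpha'$ and $\beta'$ for the indices assigned to $\mathcal C$.

A subcritical class gets $\alpha'=\alpha$ and $\beta'=\beta$. It is heavy iff some lower symbol is heavy. For critical classes we need two drifts.

*The drift $\mu$.* Suppose all lower symbols are light, and put $h(Y)=\mathbb E[W_Y]$ for them. Let $g_X$ be the expected sum of $h$ over the lower symbols in a rule of $X$. Define

$$\mu=(u\cdot g)/(u\cdot\boldsymbol 1).$$

*The drift $\nu$.* Suppose $W_X$ is constant for some, and hence every, $X\in\mathcal C$. This holds iff the symbols reachable from $X$ can be given values, with terminals keeping their own, that add up correctly in every rule. It is thus decidable by linear algebra.

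The *offset* of an occurrence of a symbol in a rule is the total weight to its left. The *spine* is the irreducible Markov chain on $\mathcal C$ that moves from $X$ along an occurrence of $Y\in\mathcal C$ in a rule of probability $a$ with probability $a\,v_Y/v_X$. Let $\xi_k$ be the sum of its first $k$ offsets, and let $\nu$ be its stationary mean offset.

The following table assigns to a critical class a number $\lambda$ and says whether the class is *upward*. Informally, $n$ steps move the counter by about $n^{1/\lambda}$.

| Case | Condition | $\lambda$ | Upward | Kind and $\alpha'$ |
|---|---|---|---|---|
| 1 | some lower symbol is heavy | $\alpha$ | iff $\alpha<\beta$ | heavy, $\alpha/2$ |
| 2 | all light, $W$ not constant, $\mu\ne0$ | 1 | iff $\mu>0$ | heavy, $1/2$ |
| 3 | all light, $W$ not constant, $\mu=0$ | 2 | no | heavy, $1$ |
| 4a | $W$ constant, $\nu\ne0$ | 2 | iff $\nu>0$ | light, $1$ |
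| 4b | $W$ constant, $\nu=0$, some spine cycle has nonzero total offset | 4 | no | light, $1$ |
| 4c | $W$ constant, all spine cycles have total offset $0$ | $\infty$ | no | light, $1$ |

With $\kappa=\min(\lambda,\beta)$, the new dip index is

$$\beta'=\begin{cases}\beta-\kappa/2&\text{if the class is upward,}\\ \kappa/2&\text{otherwise.}\end{cases} \tag{3}$$

The mean of a light symbol is its constant weight or the solution of a subcritical linear system. Hence all tests concern computable algebraic numbers.

In Section II, borrowing is Case 4a with $\beta'=1$, and fair betting is Case 4b with $\beta'=2$. The procedure `g` is Case 4c with $\beta=2$ and $\beta'=1$.

### B. Correctness

*Proof of Theorem 1.* Assume (P1)–(P3) for the lower symbols, and fix $X\in\mathcal C$. We will use the following observation.

(†) If some lower symbol is heavy and $\alpha<\beta$, then $\alpha\le\frac12$, and some lower symbol $Y$ satisfies $\mathbb P(W_Y>x)\ge cx^{-\alpha}$.

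Indeed, a heavy lower symbol of least weight index has index $\alpha<\beta\le\beta_Y$, so (P3) applies to it.

**Subcritical classes.** Choose a positive vector that $M$ strictly decreases in every entry, and give the lower symbols a sufficiently small positive value. The total value of the stack then has bounded increments and uniformly negative drift. So $\tau$ has an effective exponential tail.

Conditioning on the skeleton and using (1) gives the exponential moment in the light case. It also gives finite moments of $D_X$ of every order $b<\beta$. Lemma 3 with $n=\lfloor cx^\alpha\rfloor$ gives the tail bound in (P1). The lower bounds follow from (2) and (†).

**Critical classes.** We proceed in five steps.

*Step 1: Fluctuations.* We claim that in Cases 2–4, effectively,

$$\mathbb P\Big(\max_{j\le\tau}|S_j|>x\Big)\le Cx^{-b}\qquad\text{for every }b<\lambda/2. \tag{4}$$

In Cases 2 and 3, extend $h$ to $\mathcal C$ by solving $h=Mh+g-\mu\boldsymbol 1$. This is possible because $u\cdot(g-\mu\boldsymbol 1)=0$. Extend $h$ additively to stacks. Then

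$$R_j=S_j+h(\text{stack after step }j)-\mu e_j$$

is a martingale whose increments have uniform exponential moments. By Bernstein's inequality and Lemma 1(d), for every $\eta>0$ and up to probability negligible in $n$,

$$|S_j-\mu e_j|\le n^{1/2+\eta}\qquad\text{for all }j\le\tau\wedge n. \tag{5}$$

Together with Lemma 1(a), this proves (4) in these cases.

In Case 4, define the *position* of a $\mathcal C$-node as the value of $S$ when it is expanded. This is the sum of the offsets along its ancestral line, and every $S_j$ is within $C$ of some position. The many-to-one identity, which follows by induction on $k$, states that for every $F\ge0$,

$$\mathbb E\sum_{\text{nodes at depth }k}F(\text{position})=\mathbb E\big[F(\xi_k)\,v_X/v_{X_k}\big]. \tag{6}$$

Here $X_k$ is the state of the spine after $k$ steps. Moreover, $\xi_k-\nu k$ differs by a bounded function of $X_k$ from a martingale with bounded increments.

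- In Case 4a we have $\max|S_j|\le C(H+1)$, so Lemma 1(b) gives (4), even for $b=1$.
- In Case 4b, apply Lemma 1(b) with $k=\lceil x^b\rceil$. For smaller depths, (6) and Azuma's inequality make positions beyond $x/2$ negligible, because $b<2$.
- In Case 4c the positions are bounded.

*Step 2: Property (P1).* In Cases 1 and 2, apply Lemmas 1(a) and 3 with $n=\lfloor cx^\alpha\rfloor$. This gives $\mathbb P(|W_X|>x)\le Cx^{-\alpha/2}$.

In Case 3 we have $W_X=R_\tau$. Chebyshev's inequality for the stopped martingale gives

$$\mathbb P(|W_X|>x)\le\mathbb P(\tau>x^2)+C\,\mathbb E[\tau\wedge x^2]/x^2\le C/x.$$

Case 4 is trivial.

*Step 3: Lower bound on the dip.* First suppose that $\beta<\infty$, and that either $\beta<\lambda$ or we are in Case 1, 2, or 4a. Put $n=\lfloor\epsilon x^\kappa\rfloor$. For every $\delta>0$, if $\epsilon$ is small and $x$ is large, then

$$\mathbb P\Big(\max_{j\le\tau\wedge n}|S_j|>x\Big)\le\delta/\sqrt n.$$

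In Cases 1 and 2 this is Lemma 3. In Case 4a it is (4) with $b=1$. In the other cases it is (4) with $\beta/2<b<\lambda/2$.

Apply Lemma 4 to a lower symbol of dip index $\beta$, with $p=cx^{-\beta}$ and $m=cn$. By Lemma 1(a) and (c), we have $\mathbb P(E)\ge c/\sqrt n$. Also $p\,\mathbb E[\tau\wedge n]\le C\epsilon/\sqrt n$, since $\kappa\le\beta$. For small $\epsilon$ we obtain

$$\mathbb P(D_X>x)\ge c\,p\sqrt n\ge cx^{\kappa/2-\beta}.$$

This is the required bound if the class is upward or if $\beta<\lambda$, and it covers all of Case 1.

It remains to prove $\mathbb P(D_X>x)\ge cx^{-\lambda/2}$ for the classes in Cases 2, 3, 4a, and 4b that are not upward.

In Case 2 we have $\mu<0$. By (5), $S_n\le-cn$ on the event $\tau>n$, up to negligible probability. Lemma 1(a) gives the bound.

In Cases 4a and 4b, take $k=\lceil Cx^{\lambda/2}\rceil$. The law of large numbers in Case 4a, and the central limit theorem for finite Markov chains in Case 4b, give $\mathbb P(\xi_k<-x)\ge c$ for large $x$. The variance in Case 4b is positive because some cycle has nonzero offset.

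By (6), the number of nodes at depth $k$ with position below $-x$ has mean at least $c$. Its second moment is at most $Ck$. Indeed, the sum of $v$ over a generation is a martingale whose conditional variance per step is at most $C$ times its value. By Cauchy–Schwarz, such a node exists with probability at least $c/k$.

In Case 3 we first show that $\mathbb E|W_X|=\infty$. Suppose not. By (2), every $Y\in\mathcal C$ then has a finite mean $m_Y$, so

$$\mathbb E[e^{i\theta(W_Y-m_Y)}]=1-\epsilon_Y(\theta)\qquad\text{with }\epsilon_Y(\theta)=o(\theta).$$

For a random rule of $Y$, let $V_Y$ be the weight of its lower symbols, plus the means of its $\mathcal C$-symbols, minus $m_Y$. Then $V_Y$ has mean zero and exponential tails. Conditioning on the first rule gives

$$\epsilon_Y=\tfrac12\theta^2\,\mathbb E[V_Y^2]+(M\epsilon)_Y+o(\theta^2).$$

Multiplying by $u$ and summing yields $\sum_Yu_Y\mathbb E[V_Y^2]=0$. So all $V_Y$ vanish and $W_X$ is constant, a contradiction.

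By Lemma 2, $\operatorname{Re}(1-\varphi(\theta))$ has order $\theta^\gamma$ for some $\gamma>0$. The truncation inequality for characteristic functions gives $\mathbb P(|W_X|>x)\le Cx^{-\gamma}$. Since the mean is infinite, $\gamma\le1$. Step 2 and Lemma 2 then give

$$c\theta\le\mathbb E[1-\cos\theta W_X]\le C\delta\theta+2\,\mathbb P(|W_X|>\delta/\theta).$$

Choosing $\delta$ small shows $\mathbb P(|W_X|>x)\ge c/x$. On the other hand, Step 2 and Lemma 2 show that

$$\int_0^x\big(\mathbb P(W_X>t)-\mathbb P(W_X<-t)\big)\,dt$$

is bounded. For a sufficiently large constant $K$, it follows that

$$Kx\,\mathbb P(W_X<-x)\ge\int_x^{Kx}\mathbb P(W_X<-t)\,dt\ge c\log K-C\ge1.$$

As $D_X\ge-W_X$, this is the required bound.

*Step 4: Upper bound on the dip.* For $b<\beta$, Lemma 1(a) gives

$$\mathbb P\Big(\max_{j\le\tau\wedge n}N_j>y\Big)\le C\sqrt n\,y^{-b}. \tag{7}$$

If also $b\le1$, then subadditivity of $t\mapsto t^b$ and Markov's inequality give

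$$\mathbb P\Big(\sum_{j\le\tau\wedge n}N_j>y\Big)\le C\sqrt n\,y^{-b}. \tag{8}$$

With $n=\lceil y^b\rceil$, both bounds become $Cy^{-b/2}$, even after adding $\mathbb P(\tau>n)$. Thus (1) and (8) settle Case 1 when $\beta\le\alpha$. In Cases 2–4, (1), (4), and (7) give every exponent below $\kappa/2$. Only upward classes with $\beta>\lambda$ remain. Fix $b\in(\lambda,\beta)$.

In Case 4a, a union bound over all nodes and (6) give

$$\mathbb P(D_X>x)\le C\sum_{k\ge0}\mathbb E\big[\max(1,\,x+\xi_k-C)^{-b}\big]\le Cx^{1-b}.$$

The last inequality holds because $\xi_k\ge\nu k/2-x/2$ except with probability $Ce^{-c(k+x)}$.

In Cases 1 and 2, fix a small $\eta>0$. Consider the scales $n=2^i\lceil x^\lambda\rceil$ for $i\ge0$, and put $y_n=n^{(1-2\eta)/\lambda}$. By (7), the probability that $N_j>y_n$ for some scale $n$ and some $j\le\tau\wedge2n$ is at most

$$\sum_nC\sqrt n\,y_n^{-b}\le Cx^{\lambda/2-b(1-2\eta)}. \tag{9}$$

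We show that outside this event, $D_X\le x$ up to probability negligible in $x$. This suffices, because the exponent in (9) can be made arbitrarily close to $\lambda/2-\beta$.

In Case 2, (5) gives $S_{j-1}\ge cn>y_n$ for $n<j\le\tau\wedge2n$. For $j\le\lceil x\rceil$ it gives $S_{j-1}\ge-x/2$, while $N_j\le x/2$. So (1) yields $D_X\le x$.

In Case 1, choose $b'\in(\alpha,\min(\beta,1))$, and let $\eta$ be so small that $b'(1-2\eta)>\alpha$. The variables $N_j'=N_j\mathbf 1[N_j\le y_n]$ satisfy

$$\mathbb E[e^{N_j'/y_n}\mid\text{past}]\le1+Cy_n^{-b'}\le1+C/n.$$

Up to negligible probability, their sum over $j\le\tau\wedge2n$ is therefore less than $n^{(1-\eta)/\alpha}$. At the first scale, this bounds the dip during the first $n$ steps by $x$.

By (†) and Lemma 1(c), if $\tau>n$, then one of the first $n$ emissions has weight greater than $n^{(1-\eta)/\alpha}$, again up to negligible probability. Every other emitted weight is at least $-N_j$. Hence $S_{j-1}-N_j\ge0$ for $n<j\le\tau\wedge2n$, as required.

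*Step 5: Property (P3).* A heavy class that is not upward has $\beta'\le\alpha'$, so there is nothing to prove. An upward heavy class belongs to Case 1 or 2 and has $\alpha'\le\frac12$. By Lemma 1(a), $\mathbb P(n<\tau\le Kn)\ge c/\sqrt n$ for a suitable constant $K$.

In Case 2, (5) gives $W_X\ge cn$ on this event, up to negligible probability. Take $n$ proportional to $x$.

In Case 1, take $n=\lceil x^\alpha\rceil$. By Lemma 1(c), (†), and independence given the skeleton, with probability at least $c/\sqrt n$ we have $n<\tau\le Kn$ and some emitted weight exceeds $2x$. By (8), the dips in the first $\tau\wedge Kn$ steps sum to more than $x$ with probability at most $C\sqrt n\,x^{-b'}=o(1/\sqrt n)$. So $\mathbb P(W_X>x)\ge cx^{-\alpha/2}$.

Finally, Steps 1, 4, and 5 use only Lemma 1, explicit concentration inequalities, and the effective parts of (P1)–(P3) for lower symbols. They do not use Lemmas 2 and 3. This proves the claim on effectivity. ∎

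## VI. Long-Run Behaviour of a Counter

Fix a BSCC. Let $W$, $D$, $\alpha$, and $\beta$ refer to one round. We call the counter

- *rising* if the round is heavy with $\alpha<\beta$, or light with $\mathbb E[W]>0$ and $\beta>1$;
- *neutral* if $W=0$ almost surely and $D$ is bounded;
- *sinking* otherwise.

Let $A_n$ be the sum of the first $n$ counter updates in an infinite sequence of rounds.

> **Theorem 2 (Trichotomy).** *The type of a counter in a BSCC is computable. Moreover:*
>
> *(a) If it is rising, then $A_n\to\infty$ almost surely. Given $\varepsilon>0$, one can compute $K$ with $\mathbb P(\inf_nA_n<-K)\le\varepsilon$.*
>
> *(b) If it is neutral, then one can compute an integer $K$ with $\inf_nA_n=-K$ almost surely.*
>
> *(c) If it is sinking, then $\inf_nA_n=-\infty$ almost surely.*

*Proof.* If $W$ is constant, then $\sup D$ is determined by a shortest path problem in the graph of offsets. So boundedness of $D$ is decidable, and its maximum $K$ is computable. Together with Theorem 1, this makes the type computable. The maximum is attained with positive probability in every round, which proves (b).

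Let $(W_i,D_i)$ belong to round $i$.

(a) Suppose the round is light with mean $m>0$. Except with exponentially small probability, the first $i-1$ rounds gain at least $mi/2$. Also $\mathbb P(D_i>mi/4)\le Ci^{-b}$ for some $b>1$.

Suppose instead that the round is heavy. Choose $b\in(\alpha,\min(\beta,1))$ and $\eta>0$ with $b(1-\eta)>\alpha$, and put $y=n^{(1-\eta)/\alpha}$. By (P3), one of the first $n$ rounds gains more than $2y$, except with probability $e^{-cn^\eta}$. By (P2), $\mathbb P(\sum_{i\le2n}D_i>y)\le Cny^{-b}$. Outside these events, the accumulated weight stays above $y$ throughout rounds $n+1,\dots,2n$.

In both cases the error probabilities are effectively summable, over all $i$ or over all powers of two $n$. So $A_n\to\infty$ by the Borel–Cantelli lemma. We can also compute a round after which $A_n\ge0$ holds forever with probability at least $1-\varepsilon/2$. Property (P2) bounds the dips of the finitely many earlier rounds.

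(c) Suppose $\beta\le\alpha$, where $\alpha=1$ for a light round. Apply Lemmas 3 and 4 with $\tau=\infty$, $m=n=\lfloor\epsilon x^\alpha\rfloor$, and $p=cx^{-\alpha}$. For small $\epsilon$, they bound $\mathbb P(\inf_nA_n<-x)$ below by a positive constant independent of $x$. Hence $\inf_nA_n=-\infty$ has positive probability, and probability one by Kolmogorov's zero-one law.

Otherwise the round is light with $\mathbb E[W]\le0$. If $W$ is not identically zero, the random walk $\sum_iW_i$ is almost surely unbounded below. If $W=0$, then $D$ is unbounded, so $\sup_iD_i=\infty$ almost surely. ∎

We next determine long-run averages. Call a critical class *innermost* if no other critical class is reachable from it. Its *rate* is its drift $\mu$ divided by its drift when every transition has weight 1. Among the paths of classes that start at the base, consider those containing the largest number of critical classes. The last critical class on such a path is innermost, and we call it *dominant*.

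**Corollary 1 (Average reward).** *Fix a BSCC from whose base a critical class is reachable. Almost surely, $\liminf A_n/n$ is the least rate of a dominant class, and $\limsup A_n/n$ is the greatest. If no critical class is reachable, then $A_n/n$ converges to $\mathbb E[W]$ divided by the expected length of a round.*

*Proof.* The last claim is the strong law of large numbers. For the first, let $\rho$ be a rational number that is not a rate. Replace each weight $w$ by $w-\rho$ and clear denominators. Every innermost class now falls under Case 2, with $\mu>0$ iff its rate exceeds $\rho$.

Let $k\ge1$ be the largest number of critical classes on a path from a symbol. Induction using (3) shows that this symbol is heavy, with $\alpha=2^{-k}$ and $\beta\ge\alpha$. It also shows that $\beta=\alpha$ iff the last critical class on some such path has rate below $\rho$.

So the shifted counter is rising if $\rho$ is below all dominant rates, and sinking otherwise. By Theorem 2, these alternatives imply $\liminf A_n/n\ge\rho$ and $\liminf A_n/n\le\rho$, respectively. Negating the weights gives the claim for $\limsup$. ∎

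## VII. Approximating and Deciding Termination

We return to $d$ counters. A BSCC is *viable* if none of its counters is sinking. Let $0<\varepsilon<1$ be rational. A configuration is *$\varepsilon$-safe* if its head is the base of a viable BSCC and each counter is at least the bound $K$ of Theorem 2. For rising counters we use the error $\varepsilon/d$. These thresholds are computable.

**Lemma 5 (Safe configurations).** *From an $\varepsilon$-safe configuration, conditioned on the stack never falling below its current height, the run survives with probability at least $1-\varepsilon$. Almost every surviving run visits an $\varepsilon$-safe configuration at a minimal position.*

*Proof.* Under the conditioning, the run is an infinite sequence of rounds. The first claim follows from Theorem 2 and a union bound over the counters.

Almost every surviving run enters a BSCC and visits its base infinitely often at minimal positions. By Theorem 2(c), this BSCC is viable. A neutral counter has the same value at all these visits, and by Theorem 2(b) that value is at least its threshold. Rising counters eventually exceed theirs. ∎

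> **Theorem 3 (Approximating termination).** *Given a pPDA with counters and a rational $\varepsilon>0$, one can compute its termination probability up to an additive error of $\varepsilon$.*

*Proof.* We may assume $\varepsilon<1$. Let $s$ be the survival probability. Let $L$ be the probability that the run visits an $\varepsilon$-safe configuration at a minimal position before terminating. We partition this event according to the path $\pi$ leading to the first such position.

The paths that occur are those that have not terminated, end in an $\varepsilon$-safe configuration, and have no earlier $\varepsilon$-safe position that is minimal within $\pi$. This is a decidable condition on $\pi$. Hence

$$L=\sum_\pi\mathbb P(\pi)\,[\mathrm{head}(\pi){\uparrow}]$$

can be approximated from below. Lemma 5 gives $(1-\varepsilon)L\le s\le L$.

Enumerating terminating paths approximates $1-s$ from below. Run both enumerations in parallel. They yield lower and upper bounds on $s$ whose limits are at most $\varepsilon$ apart. Stop when the bounds are less than $2\varepsilon$ apart, and output one minus their midpoint. ∎

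> **Theorem 4 (Deciding AST).** *For every $d\ge1$, failure of AST for pPDA with $d$ counters and coverability for $d$-dimensional PVASS are reducible to each other. Hence AST is decidable.*

*Proof.* We claim that the pPDA is not AST iff its underlying PVASS can reach a $\frac12$-safe configuration. If the survival probability is positive, such a configuration is reachable by Lemma 5. Conversely, a path $\pi$ to such a configuration gives

$$s\ge\mathbb P(\pi)\,[\mathrm{head}(\pi){\uparrow}]/2>0.$$

Reaching a $\frac12$-safe configuration is a finite disjunction of coverability questions, one for each viable BSCC.

For the other reduction, take a PVASS with a bottom-of-stack marker that is never popped. At the target head, add a transition that subtracts the target vector and enters a new state, which loops forever with weight zero. At every original head, add a transition to a new state that empties the stack. Choose uniformly among the transitions of each head. Almost every run that avoids the looping state terminates. So survival has positive probability iff the target is coverable.

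Decidability follows from [8] for $d=1$, and from [9] in general. ∎

In particular, whenever AST fails, a finite path to a $\frac12$-safe configuration witnesses the failure.

## VIII. Conclusions and Open Questions

We have shown that recursion and counters can be combined without losing the decidability of almost-sure termination or the approximability of termination probabilities. Critical procedures need not be excluded, because their effect on a counter is captured by two computable exponents. Only the decidability statement of Theorem 4 relies on results about PVASS. Theorems 1–3 and both reductions are independent of them.

We have not established complexity bounds, and the thresholds extracted from our proofs are likely far from optimal. We also leave open whether the termination probability can be compared exactly with a rational number. Finally, *positive* almost-sure termination, which [1] certifies for pPDA without counters, remains open here. It depends on the time at which a counter is exhausted inside a critical call, and our exponents do not determine that time.
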